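\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\CPL}{\mathrm{CPL}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Cone}{\mathrm{Cone}}

\title{\uppercase{Primitive Inequalities and Convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 14M25.}
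\footnotetext{\textit{Key words and phrases}. Nef cone, primitive inequality, Batyrev's criterion.}}

\begin{abstract}
This paper gives a short proof of the theorem of Batyrev and Cox--von
Renesse that the primitive inequalities cut out the nef cone of a
quasi-projective toric variety whose fan has full-dimensional convex
support. The proof takes the maximum of finitely many ratios, and it is
the same for simplicial and non-simplicial fans. We close with a fan on
six rays which shows that quasi-projectivity cannot be omitted, contrary
to a conjecture stated by Cox and von Renesse.
\end{abstract}

\section*{Introduction}

Consider a fan $\Sigma$ with toric variety $X$. A \emph{primitive
collection} is a minimal set of rays lying in no cone of $\Sigma$. A
convex piecewise-linear function is subadditive on each such set, and
Batyrev \cite{batyrev} stated that for $X$ smooth and projective, these
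finitely many conditions already imply convexity. Cox and von Renesse
\cite[Thm.~1.4]{cvr} proved this for every quasi-projective fan with
full-dimensional convex support.

Kresch \cite{kresch} had earlier given a proof for smooth fans, and the
projective simplicial case now appears in the book
\cite[Thms.~6.4.9 and 6.4.11]{cls}. Rossi and Terracini \cite{rt}
interpret the result by Gale duality, and \cite{acep,bc} use it to
describe deformations of polytopes. The proof in \cite{cvr}, which is the
only one we know in full generality, has three stages. First, the Mori
cone is generated by wall relations, by Oda and Park \cite{odapark}.
Second, an extremal wall relation of a simplicial fan is a multiple of a
primitive relation, by an argument adapted either from Kresch or from Reid
\cite{reid}. Third, the general case is reduced to the simplicial one by
constructing a quasi-projective simplicial refinement with no new rays.

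The proof given here needs none of these stages. If $\phi$ is not convex,
we add to it the smallest multiple of a strictly convex function that
makes it convex. The sum then agrees with a single linear function on a
maximal cone and on one more ray. These rays contain a primitive
collection, and $\phi$ violates the corresponding inequality.

The ingredients are familiar. The multiple in question is a nef
threshold, a standard device in the theory of ampleness (see
\cite{kleiman}) and in the minimal model program. Extracting a primitive
collection from a set of rays lying in no cone is also a step in Kresch's
argument as presented in \cite[Prop.~2.1]{cvr}, where the set is the
positive part of an extremal wall relation. Testing convexity against the
linear pieces of a function is textbook material \cite[\S6.1]{cls}, and we
prove what we use of it. Our contribution is the observation that the
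threshold supplies a suitable set of rays directly.

\subsection*{Notation}
Our conventions are those of \cite{cvr}. Throughout, $N$ is a lattice of
rank $n$, and $\Sigma$ is a fan in $N_\R \cong \R^n$ whose support
$|\Sigma|$ is convex and $n$-dimensional. We write $\Sigma(k)$ for the set
of cones of dimension $k$ and $\sigma(1)$ for the set of rays of a cone
$\sigma$. A ray $\rho$ is identified with its primitive generator.

Two elementary facts will be used. First, \emph{the cones of $\Sigma(n)$
cover $|\Sigma|$}, since their union is closed and dense in $|\Sigma|$.
Second, \emph{an interior point of $\sigma \in \Sigma(n)$ lies in no other
cone of $\Sigma$}. Indeed, if $\tau \in \Sigma$ contains such a point,
then the face $\sigma\cap\tau$ of $\sigma$ is all of $\sigma$, so $\sigma$
is an $n$-dimensional face of $\tau$ and hence equals $\tau$.

Let $\PL(\Sigma)$ be the space of functions $\phi : |\Sigma| \to \R$ that
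are linear on each cone. For $\sigma \in \Sigma(n)$, let $\phi_\sigma$ be
the linear function on $N_\R$ that agrees with $\phi$ on $\sigma$. We call
$\phi$ \emph{convex} if
\[
\phi(u) + \phi(v) \ge \phi(u+v) \quad\text{for all } u,v \in |\Sigma|,
\]
and \emph{strictly convex} if moreover the inequality is strict whenever
no cone of $\Sigma$ contains both $u$ and $v$. The convex functions form a
cone $\CPL(\Sigma) \subset \PL(\Sigma)$, whose image modulo linear
functions is the nef cone of $X$.

As in \cite{cvr}, the variety $X$ enters through the standard dictionary:
under our assumption on $|\Sigma|$, quasi-projectivity of $X$ is
equivalent to the existence of a strictly convex function in
$\PL(\Sigma)$. See \cite[\S7.2]{cls}, where the sign convention is the
opposite one. This translation of the hypothesis is the only result that
the proof of the main theorem quotes.

\subsection*{Outline of the paper}
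Section~1 states the main theorem. Section~2 proves it and deduces the
descriptions of the strictly convex functions and of the Mori cone.
Section~3 shows that the theorem fails without quasi-projectivity.

\section{Primitive Inequalities and the Main Theorem}

We use the following definition from \cite[Def.~1.1]{cvr}. It agrees with
Batyrev's when $\Sigma$ is simplicial.

\begin{definition}
A \emph{primitive collection} is a subset of $\Sigma(1)$ that is minimal,
with respect to inclusion, among the subsets contained in no cone of
$\Sigma$.
\end{definition}

Since $\Sigma(1)$ is finite, any set of rays contained in no cone has a
primitive collection as a subset.

\begin{definition}
For a primitive collection $P$ and $\phi \in \PL(\Sigma)$, put
\[
l_P(\phi) = \sum_{\rho \in P} \phi(\rho) -
\phi\Big(\sum_{\rho \in P} \rho\Big).
\]
The \emph{primitive inequality} of $P$ is the condition
$l_P(\phi) \ge 0$.
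\end{definition}

The last term makes sense because $|\Sigma|$ is a convex cone, and
$l_P(\phi)$ depends linearly on $\phi$. We can now state the result to be
proved.

\begin{theorem}[Main Theorem, {\cite[Thm.~1.4]{cvr}}]
\label{main}
Suppose that $\Sigma$ is a fan in $N_\R \cong \R^n$ with convex
$n$-dimensional support and that its toric variety is quasi-projective.
Then
\[
\CPL(\Sigma) = \big\{\phi \in \PL(\Sigma) \mid l_P(\phi) \ge 0
\text{ \rm for every primitive collection } P\big\}.
\]
\end{theorem}

\section{The Proof}

\subsection{Strictly Convex Functions}
We first record two well-known consequences of strict convexity.

\begin{lemma}
\label{strict}
Let $\psi \in \PL(\Sigma)$ be strictly convex. Then:
\begin{enumerate}
\item $\psi(\rho) > \psi_\sigma(\rho)$ whenever $\sigma \in \Sigma(n)$,
$\rho \in \Sigma(1)$ and $\rho \notin \sigma$.
\item $l_P(\psi) > 0$ for every primitive collection $P$.
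\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $u$ in the interior of $\sigma$, and scale it up until
$u + \rho \in \sigma$. The only cone containing $u$ is $\sigma$, so no
cone contains both $u$ and $\rho$. Hence
\[
\psi(u) + \psi(\rho) > \psi(u+\rho) = \psi_\sigma(u+\rho)
= \psi(u) + \psi_\sigma(\rho).
\]

For (2), choose $\sigma \in \Sigma(n)$ containing
$\sum_{\rho\in P}\rho$. Then
\[
l_P(\psi) = \sum_{\rho \in P} \big(\psi(\rho) - \psi_\sigma(\rho)\big).
\]
The terms with $\rho \in \sigma$ vanish. The others are positive by (1),
and there is at least one of them since $P \not\subset \sigma$.
\end{proof}

\subsection{The Main Theorem}
The lemma is all the preparation we need.

\begin{proof}[Proof of Theorem~\ref{main}]
A convex function is subadditive and so satisfies the primitive
inequalities. For the converse, we show that any $\phi \in \PL(\Sigma)$
either is convex or violates a primitive inequality.

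Fix a strictly convex $\psi \in \PL(\Sigma)$. Let $t$ be the largest of
$0$ and the finitely many ratios
\begin{equation}
\label{ratios}
\frac{\phi_\sigma(\rho) - \phi(\rho)}{\psi(\rho) - \psi_\sigma(\rho)},
\qquad \sigma \in \Sigma(n),\ \rho \in \Sigma(1),\ \rho \notin \sigma,
\end{equation}
whose denominators are positive by Lemma~\ref{strict}. Set
$f = \phi + t\psi$. The choice of $t$ gives $f(\rho) \ge f_\sigma(\rho)$
for $\rho \notin \sigma$, and $f(\rho) = f_\sigma(\rho)$ for
$\rho \in \sigma$. Thus $f - f_\sigma$ is nonnegative on every ray. It is
also linear on every cone, so
\begin{equation}
\label{above}
f \ge f_\sigma \ \text{ on } |\Sigma|
\quad\text{for all } \sigma \in \Sigma(n).
\end{equation}

Suppose that $t = 0$, so that $f = \phi$. Given $u,v \in |\Sigma|$, choose
$\sigma \in \Sigma(n)$ containing $u+v$. By \eqref{above},
\[
\phi(u+v) = \phi_\sigma(u) + \phi_\sigma(v) \le \phi(u) + \phi(v).
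\]
Hence $\phi$ is convex.

Suppose that $t > 0$. Then $t$ equals the ratio \eqref{ratios} of some
pair $(\sigma,\rho_0)$, which means that $f(\rho_0) = f_\sigma(\rho_0)$.
The only cone containing $\sigma(1)$ is $\sigma$, and
$\rho_0 \notin \sigma$. So $\sigma(1) \cup \{\rho_0\}$ lies in no cone and
therefore contains a primitive collection $P$. Since $f = f_\sigma$ on
$P$, \eqref{above} gives
\[
l_P(f) = f_\sigma\Big(\sum_{\rho\in P}\rho\Big) -
f\Big(\sum_{\rho\in P}\rho\Big) \le 0.
\]
By Lemma~\ref{strict}, $l_P(\phi) = l_P(f) - t\,l_P(\psi) < 0$. Hence
$\phi$ violates the primitive inequality of $P$.
\end{proof}

When $\phi$ is not convex, the proof locates a violated inequality. The
next example shows it at work.

\begin{example}
Let $\Sigma$ be the complete fan in $\R^2$ with rays
\[
\rho_1 = (1,0),\quad \rho_2 = (1,1),\quad \rho_3 = (0,1),\quad
\rho_4 = (-1,-1),
\]
so that $X$ is the blow-up of $\mathbb{P}^2$ at a point. Let $\psi$ and
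$\phi$ take the values $1,1,1,1$ and $0,1,0,0$ on these rays. The ratios
\eqref{ratios} take the values $1$, $0$ and $-\frac12$, and $t = 1$ is
attained by $\sigma = \Cone(\rho_1,\rho_2)$ and the ray $\rho_3$. The set
$\{\rho_1,\rho_2,\rho_3\}$ contains the primitive collection
$P = \{\rho_1,\rho_3\}$, and indeed $l_P(\phi) = -1$. \hfill\qed
\end{example}

\subsection{Strict Inequalities and the Mori Cone}
The Mori cone is the dual cone
$\NE(X) = \CPL(\Sigma)^\vee \subset \PL(\Sigma)^*$, and the functional
$l_P$ is the class of the primitive relation of $P$; see
\cite[\S\S1.2--1.3]{cvr}. The other two usual forms of Batyrev's criterion
now follow.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}:
\begin{enumerate}
\item $\phi \in \PL(\Sigma)$ is strictly convex if and only if
$l_P(\phi) > 0$ for every primitive collection $P$.
\item The classes $l_P$ generate the cone $\NE(X)$.
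\end{enumerate}
\end{corollary}

\begin{proof}
One direction of (1) is Lemma~\ref{strict}. For the other, fix a strictly
convex $\psi$. For small $\varepsilon > 0$, the function
$\phi - \varepsilon\psi$ satisfies all primitive inequalities and so is
convex. Adding $\varepsilon\psi$ shows that $\phi$ is strictly convex.
Part (2) follows by dualizing Theorem~\ref{main}, since a finitely
generated cone equals its double dual.
\end{proof}

\section{Can Quasi-Projectivity Be Dropped?}

Casagrande \cite[\S1]{casagrande} asked whether the primitive relations
generate the Mori cone of a smooth complete toric variety that is not
projective, and showed that they do if a single smooth equivariant blow-up
makes the variety projective. Cox and von Renesse \cite[Conj.~4.2]{cvr},
crediting Casagrande, stated the broader conjecture that
Theorem~\ref{main} holds for every simplicial fan with convex
$n$-dimensional support. In this form the conjecture is false.

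\begin{proposition}
\label{counter}
There are a complete simplicial fan $\Sigma$ in $\R^3$ with six rays and a
non-convex function $\phi \in \PL(\Sigma)$ satisfying every primitive
inequality.
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, with indices read
modulo $3$, and put
\[
e = e_1+e_2+e_3,\qquad a_i = -e_i,\qquad b_i = a_i + e.
\]
The points $a_i,b_i$ are the vertices of a triangular prism. The origin is
interior to it, being $\frac13 e$ plus the centroid of the base
$a_1a_2a_3$. Cut each side face $a_ia_{i+1}b_{i+1}b_i$ along the diagonal
$a_{i+1}b_i$, and let $\Sigma$ be the fan over the resulting triangulation
of the boundary. Its eight maximal cones are
\begin{gather*}
\Cone(a_1,a_2,a_3),\quad \Cone(b_1,b_2,b_3),\\
\Cone(a_i,a_{i+1},b_i),\quad \Cone(a_{i+1},b_i,b_{i+1}),\qquad i = 1,2,3.
\end{gather*}

The three pairs $P_i = \{a_i,b_{i+1}\}$ partition $\Sigma(1)$, and the
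maximal cones correspond exactly to the eight ways of choosing one ray
from each pair. So a set of rays lies in a cone if and only if it contains
no $P_i$, and the primitive collections are $P_1,P_2,P_3$.

Let $\phi \in \PL(\Sigma)$ take the value $-1$ on all six generators. We
have
\begin{equation}
\label{cyclic}
a_i + b_{i+1} = a_{i+1} + b_i,
\end{equation}
and $a_{i+1}, b_i$ span a cone of $\Sigma$. Hence
$l_{P_i}(\phi) = -2-(-2) = 0$ for each $i$. On the other hand,
$a_1+a_2+a_3 = -e$ and $b_1+b_2+b_3 = 2e$, so
\[
\phi(-e) + \phi(e) = -3 - \tfrac32 < 0 = \phi(0).
\]
Thus $\phi$ is not convex.
\end{proof}

\begin{remark}
This way of cutting a prism is classical. The star subdivision of $\Sigma$
at $e$ gives Oda's smooth non-projective threefold \cite[p.~85]{oda},
which is Example~4.1 of \cite{cvr}, and the relations \eqref{cyclic} are
listed there. What appears to be new is only the observation that the
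conjecture fails once the ray $e$ is removed.
\end{remark}

The variety in Proposition~\ref{counter} has one singular point, given by
the cone $\Cone(b_1,b_2,b_3)$ of multiplicity $2$. It therefore does not
answer Casagrande's original question about smooth varieties, which we
leave open.

\end{document}
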